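# Positive finitizations of the $\widehat{sl}(n)$ coset models at fractional level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fused, higher rank analogues of the Forrester–Baxter polynomials have nonnegative coefficients. These polynomials are affine Weyl group alternating sums of $q$-supernomial coefficients, and they finitize branching functions of the cosets $\widehat{sl}(n)_\ell\times\widehat{sl}(n)_k/\widehat{sl}(n)_{k+\ell}$. The theorem holds for every rank, every fusion level $\ell$, every admissible level $k$ and every entry of the Kac table. We identify each polynomial as the graded dimension of a vector space, using a vanishing theorem for the rational Cherednik algebra.

## 1. Introduction

The identities of Rogers [1] and Schur [2],

$$
\sum_{j\ge0}\frac{q^{j^2+aj}}{(q)_j}=\frac1{(q)_\infty}\sum_{j\in\mathbb Z}\left(q^{j(10j+1+2a)}-q^{(5j+2-a)(2j+1)}\right),\qquad a=0,1, \tag{1.1}
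$$

equate an alternating sum with a series that visibly counts states. Schur showed that this already happens for polynomials. Through the work of Andrews, Baxter and Forrester [3,4], his polynomials became the case $(p,p')=(2,5)$ of the family

$$
B_{r,s}(L,b;q)=\sum_{j\in\mathbb Z}\left(q^{j(jpp'+rp'-sp)}{L\brack \frac{L+s-b}2-jp'}-q^{(jp+r)(jp'+s)}{L\brack \frac{L-s-b}2-jp'}\right). \tag{1.2}
$$

For suitable $b$ these polynomials count weighted paths, and as $L\to\infty$ they tend to the characters of the minimal model $M(p,p')$. Berkovich, McCoy and Schilling [5] expressed large classes of them as fermionic sums governed by the continued fraction of $p'/p$. Welsh [6] completed this program.

The model $M(p,p')$ is the case $n=2$, $\ell=1$ of the coset [7]

$$
\frac{\widehat{sl}(n)_\ell\times\widehat{sl}(n)_k}{\widehat{sl}(n)_{k+\ell}},\qquad k=\frac pu-n,\qquad p'=p+u\ell . \tag{1.3}
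$$

The level $k$ is admissible when $p\ge n$ and $\gcd(p,u)=1$. Each of these cosets has natural analogues of (1.2), defined in (3.2) below. A path or quasi-particle description of them can exist only if their coefficients are nonnegative. The results known on this question concern three edges of the family.

- For $u=1$ the polynomials are level-restricted Kostka polynomials, which are positive by crystal theory; see Schilling and Shimozono [8].
- For $\ell=1$ they are the one-dimensional sums of the nonunitary RSOS models studied by Nakanishi [9].
- For $n=2$, Schilling and Warnaar [10] obtained fermionic forms for classes of fused polynomials, and Tartaglia and Pearce [11] conjectured a path interpretation.

Warnaar [12] introduced a different family of fractional-level sums, built from antisymmetric supernomials, which we do not treat. We know of no earlier positivity theorem for (3.2) when $n\ge3$, $\ell\ge2$ and $u\ge2$.

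In this paper we prove positivity for all $n$, $\ell$ and $u$. Our method uses neither paths nor difference equations in $L$. We write the polynomial as the Euler characteristic of the Tor groups of two modules. The first is a simple module of a rational Cherednik algebra, and it supplies the alternating sum. The second is a finite-dimensional module $E$, which carries $\ell$, $u$ and one boundary weight. We attach to $E$ an integer, its height, and show that the higher Tor groups vanish when the height is less than $p'$. Fusion contributes at most $u\ell$ to the height and the boundary weight at most $p-1$. The condition is therefore met throughout the Kac table.

Several ingredients come from earlier work. Suzuki [13] connected Cherednik algebras with level-restricted Kostka polynomials. Lemma 4 is a variant of the result of Bezrukavnikov and Etingof [14] on aspherical modules. Etingof, Gorsky and Losev [15] used the duality of Lemma 5 to prove Cohen–Macaulay properties. Lemma 3 is a homological form of the triangularity of Hall–Littlewood functions, as in the work of Haiman and Kato [16]. The new steps are the height criterion of Theorem 3 and the reduction of fractional level to it.

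The background is collected in sec. 2 and the results are stated in sec. 3. The proofs occupy secs. 4–8 and appendix A. In sec. 9 we discuss extensions and what remains open.

## 2. Summary of the formalism

### A. Supernomial coefficients

For a partition $\tau$ let $\tau'$ be its conjugate, so that $\tau'_1$ is its number of rows. Let $\mathrm{ct}(\tau)=\sum_{(i,j)\in\tau}(j-i)$. We write $\tilde K_{\tau\lambda}(q)$ for the cocharge Kostka polynomial and put

$$
\tilde H_\lambda=\sum_\tau \tilde K_{\tau\lambda}(q)\,s_\tau,\qquad \tilde H_\lambda(z_1,\dots,z_n)=\sum_{a\in\mathbb Z^n}S_\lambda(a;q)\,z^a . \tag{2.1}
$$

The $S_\lambda(a;q)$ are the symmetric $q$-supernomial coefficients. They are $q$-analogues of the weight multiplicities of $\bigotimes_i\mathrm{Sym}^{\lambda_i}\mathbb C^n$. For $\lambda=(1^L)$ they are the $q$-multinomial coefficients.

### B. Garsia–Procesi modules

Let $\mathbb C[x]=\mathbb C[x_1,\dots,x_N]$ and $A_N=\mathbb C[x]\rtimes S_N$. Let $V^\tau$ be the irreducible $S_N$-module of shape $\tau$, with $V^{(N)}$ trivial. We call $\tau$ a *type* of a module if $V^\tau$ occurs in it. Recall that $V^\tau$ has a nonzero $S_m$-invariant vector exactly when $\tau_1\ge m$. It has a nonzero $S_m$-anti-invariant vector exactly when $\tau'_1\ge m$.

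For $\lambda\vdash N$ the Garsia–Procesi module $R_\lambda$ is a graded $A_N$-module quotient of the coinvariant algebra of $S_N$. It has the following properties [17].

**(G1)** The graded multiplicity of $V^\tau$ in $R_\lambda$ is $\tilde K_{\tau\lambda}(q)$. In particular $R_\lambda\cong\mathrm{Ind}_{S_\lambda}^{S_N}1$ as an ungraded $S_N$-module.

**(G2)** We have $x_N^{\lambda'_1}R_\lambda=0$. For $1\le i\le\lambda'_1$, the $A_{N-1}$-module $x_N^{i-1}R_\lambda/x_N^iR_\lambda$ is $R_{\lambda^{(i)}}$ up to a degree shift. Here $\lambda^{(i)}$ is obtained by lowering the $i$th part by one and reordering.

**(G3)** If $\kappa\le\lambda$ in dominance order, then $R_\lambda$ is a graded quotient of $R_\kappa$.

### C. The rational Cherednik algebra

The algebra $H_c$ is generated by $A_N$ and the Dunkl operators

$$
y_i=\partial_i-c\sum_{j\ne i}\frac1{x_i-x_j}(1-s_{ij}). \tag{2.2}
$$

The category $\mathcal O_c$ consists of the $H_c$-modules that are finitely generated over $\mathbb C[x]$ and on which the $y_i$ act locally nilpotently. Each module is graded by the generalized eigenvalues of $\sum_i x_iy_i-c\sum_{i<j}s_{ij}$, with $\deg x_i=1$ and $\deg y_i=-1$. Homomorphisms preserve this grading. The standard module $\Delta(\tau)=\mathbb C[x]\otimes V^\tau$ is generated in degree $-c\,\mathrm{ct}(\tau)$.

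We use four published facts.

**(C1)** [18] Objects of $\mathcal O_c$ have finite length and finite projective resolutions. Projective objects are free over $\mathbb C[x]$.

**(C2)** [14, sec. 3] The support in $\mathbb C^N$ of a module in $\mathcal O_c$ is a union of strata of the stratification by stabilizers. Let $T$ be simple, let $b$ be a generic point of its support, and let $W_b\subset S_N$ be the stabilizer of $b$. Then the completion of $T$ at $b$ is, as a $W_b$-module,

$$
\widehat T_b\cong\mathrm{Res}_bT\otimes\mathbb C[[(\mathbb C^N)^{W_b}]].
$$

Here $\mathrm{Res}_bT$ is a nonzero finite-dimensional module over the Cherednik algebra, with parameter $c$, of $W_b$ acting on $\mathbb C^N/(\mathbb C^N)^{W_b}$. The map from $T$ to its completion along the orbit $S_Nb$ is $H_c$-linear.

**(C3)** [19] Let $e,m\ge2$ be integers. The Cherednik algebra of $S_m$ acting on $\mathbb C^{m-1}$, with $c=1/e$, has a nonzero finite-dimensional module only if $m=e$. In that case its only finite-dimensional simple module is one-dimensional, with trivial action of $S_e$.

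For the fourth fact put

$$
\rho=(n-1,\dots,1,0),\qquad Q=\{\gamma\in\mathbb Z^n:\textstyle\sum_i\gamma_i=0\},
$$

$$
P(e)=\{\nu\in\mathbb Z^n:\ \nu_1\ge\dots\ge\nu_n,\ \ \nu_1-\nu_n\le e-n\}. \tag{2.3}
$$

If $\nu\in P(e)$, the entries of $\nu+\rho$ are distinct modulo $e$. So each $\gamma\in Q$ determines a unique $\sigma_\gamma\in S_n$ for which

$$
\tau(\gamma)=\sigma_\gamma(\nu+\rho+e\gamma)-\rho \tag{2.4}
$$

is weakly decreasing. Let $\epsilon$ denote the sign of a permutation.

**(C4)** Let $e>n$, and let $\nu\in P(e)$ be a partition of $N$. The simple quotient $\mathsf L(\nu)$ of $\Delta(\nu)$ in $\mathcal O_{-1/e}$ has the Grothendieck class

$$
[\mathsf L(\nu)]=\sum_{\gamma\in Q,\ \tau(\gamma)_n\ge0}\epsilon(\sigma_\gamma)\,[\Delta(\tau(\gamma))]. \tag{2.5}
$$

This is the Euler characteristic of the BGG resolution of Bowman, Norton and Simental [20, Theorem A]. They work at $c=1/e$. Twisting by the sign character negates $c$ and conjugates all partitions.

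## 3. Summary of results

### A. The bosonic polynomials

Fix integers

$$
n\ge2,\qquad \ell\ge1,\qquad u\ge1,\qquad p\ge n,\qquad p'=p+u\ell . \tag{3.1}
$$

Let $\mu\in P(p)$ and $\nu\in P(p')$. Let $\lambda$ be a partition with $\lambda_1\le\ell$ and $|\lambda|=|\nu|-|\mu|$, where $|\cdot|$ is the sum of the entries. We define

$$
X_{\mu,\nu}(\lambda;q)=\sum_{\gamma\in Q}\sum_{\sigma\in S_n}\epsilon(\sigma)\,q^{u\,d(\gamma)}\,S_\lambda\big(\sigma(\nu+\rho+p'\gamma)-\mu-\rho;\,q\big), \tag{3.2}
$$

where

$$
d(\gamma)=\tfrac12p'(\gamma,\gamma)+(\gamma,\nu+\rho).
$$

The pair $(\mu,\nu)$ replaces the Kac labels $(r,s)$. The choice $\lambda=(\ell^L)$ describes a homogeneous chain of $L$ fused sites, and other choices describe inhomogeneous chains.

### B. The theorems

**Theorem 1.** *For all such parameters, $X_{\mu,\nu}(\lambda;q)$ has nonnegative coefficients. If $\kappa\le\lambda$ in dominance order, then $X_{\mu,\nu}(\kappa;q)-X_{\mu,\nu}(\lambda;q)$ also has nonnegative coefficients.*

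No coprimality is assumed. The graded vector space counted by $X_{\mu,\nu}$ is given in (7.5).

The next statement, whose proof is standard, identifies the limit. For $\gcd(p,u)=1$ and $0\le i<n$, let $b^{\,i}_{\mu,\nu}(q)$ be the branching function that gives the graded multiplicity of $L((k+\ell)\Lambda_0+\bar\nu)$ in $L(\ell\Lambda_i)\otimes L(k\Lambda_0+\bar\mu)$. The bar denotes projection to the weights of $sl(n)$.

**Theorem 2.** *Let $\gcd(p,u)=1$ and $|\nu|-|\mu|\equiv\ell i \pmod n$. For $L\equiv i\pmod n$, let $\nu_L$ be the translate of $\nu$ by a multiple of $(1^n)$ with $|\nu_L|=|\mu|+\ell L$. Then, along such $L$,*

$$
\lim_{L\to\infty}q^{D_L}X_{\mu,\nu_L}\big((\ell^L);q^{-1}\big)=b^{\,i}_{\mu,\nu}(q),\qquad D_L=\frac{\ell}{2n}\big((n-1)L^2-i(n-i)\big). \tag{3.3}
$$

Theorem 1 is deduced from a vanishing theorem. By a *finite module* we mean a finite-dimensional graded $A_N$-module on which the $x_i$ have a common positive degree.

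**Definition.** The *height* $\mathrm{ht}(E)$ of a finite module $E$ is the largest number of rows among the types of $\mathrm{Tor}^{\mathbb C[x]}_\bullet(\mathbb C,E)$.

**Theorem 3.** *Let $e\ge2$ be an integer, let $M\in\mathcal O_{-1/e}$, and let $E$ be a finite module with $\mathrm{ht}(E)<e$. Then*

$$
\mathrm{Tor}_j^{\mathbb C[x]}(M,E)^{S_N}=0\qquad\text{for all } j>0. \tag{3.4}
$$

### C. Special cases

For $n=2$ and $\ell=1$ put $r=\mu_1-\mu_2+1$ and $s=\nu_1-\nu_2+1$. Inverting $q$ in the binomial coefficients gives

$$
q^{(L^2-(r-s)^2)/4}\,X_{\mu,\nu}\big((1^L);q^{-1}\big)=B_{r,s}(L,r;q).
$$

A small example outside the three edges of sec. 1 is $(n,\ell,u,p)=(3,2,2,3)$ with $\mu=0$, $\nu=(5,1,1)$ and $\lambda=(2,2,2,1)$. Here

$$
X=(q^3+q^4+q^5)-q^2(q+q^2+q^3)+q^4=q^4 .
$$

The bound in Theorem 3 cannot be improved. Take $n=2$, $\mu=0$, $\lambda=(\ell^m)$, $p'=\ell m\ge3$ and $\nu=(p'-1,1)$, and let $u$ be arbitrary in (3.2). Then

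$$
X=q+q^2+\dots+q^{m-1}-q^u .
$$

This is nonnegative exactly when $u\ell<p'$. The corresponding module $E$ of sec. 7 has height at most $u\ell$, so (3.4) can fail at height $e$.

## 4. Properties of the height

A finite module $E$ has a minimal $S_N$-equivariant graded free resolution

$$
\mathbb C[x]\otimes U_\bullet(E)\to E,\qquad U_a(E)=\mathrm{Tor}_a^{\mathbb C[x]}(\mathbb C,E). \tag{4.1}
$$

The spaces $U_a(E)$ are also the homology of the Koszul complex $E\otimes\Lambda^\bullet\mathbb C^N$. Self-duality of this complex gives

$$
U_a(E^*)\cong U_{N-a}(E)^*\otimes\mathrm{sign}. \tag{4.2}
$$

We need two operations on finite modules.

- $E_1\circ E_2$ is the module induced from $E_1\boxtimes E_2$ along $A_{N_1}\otimes A_{N_2}\subset A_{N_1+N_2}$. We use it when the variables have the same degree on both factors.
- $E^{[u]}$ is the graded $S_N$-module $E$, with $x_i$ now acting as $x_i^u$ did.

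**Lemma 1.** *We have $\mathrm{ht}(E_1\circ E_2)\le\mathrm{ht}(E_1)+\mathrm{ht}(E_2)$ and $\mathrm{ht}(E^{[u]})\le u\,\mathrm{ht}(E)$.*

*Proof.* By the Künneth formula, $U_\bullet(E_1\circ E_2)$ is induced from $U_\bullet(E_1)\boxtimes U_\bullet(E_2)$. The first bound follows from the Littlewood–Richardson rule.

For the second bound, note that (4.1) is also a free resolution over $\mathbb C[x_1^u,\dots,x_N^u]$. Hence $U_\bullet(E^{[u]})$ is the homology of a complex with terms

$$
\mathbb C[x]/(x_1^u,\dots,x_N^u)\otimes U_a(E)\cong(\mathbb C^u)^{\otimes N}\otimes U_a(E).
$$

Let $f=\mathrm{ht}(E)$. By Schur–Weyl duality, the types of $(\mathbb C^f)^{\otimes N}$ are exactly the partitions of $N$ with at most $f$ rows. So every type of $U_a(E)$ occurs in $(\mathbb C^f)^{\otimes N}$. Every type of the displayed term therefore occurs in $(\mathbb C^u\otimes\mathbb C^f)^{\otimes N}$, and has at most $uf$ rows. ∎

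**Lemma 2.** *Regard $V^\mu$ as a finite module in degree zero on which all $x_i$ act by zero. Then $\mathrm{ht}(V^\mu)\le\mu_1+\mu'_1$.*

*Proof.* Let $m=|\mu|$. Then $U_a=V^\mu\otimes\Lambda^a\mathbb C^m$, and $\Lambda^a\mathbb C^m$ is induced from the character $\mathrm{sign}\boxtimes1$ of $S_a\times S_{m-a}$. By the projection formula, $U_a$ is a sum of modules induced from $V^{\alpha'}\boxtimes V^\beta$ with $\alpha,\beta\subset\mu$. Their types have at most $\alpha_1+\beta'_1\le\mu_1+\mu'_1$ rows. ∎

**Lemma 3.** *We have $\mathrm{ht}(R_\lambda)\le\lambda_1$.*

We give a direct proof in appendix A.

## 5. Torsion and duality in category $\mathcal O$

**Lemma 4.** *Let $T\in\mathcal O_{1/e}$ be a torsion module over $\mathbb C[x]$. Then every type $\tau$ of $T$ has $\tau_1\ge e$.*

*Proof.* By (C1) we may assume that $T$ is simple. Choose $b$ as in (C2). The support of $T$ is a proper closed union of strata, so it misses the open stratum. Hence the Young subgroup $W_b$ has a factor $S_m$ with $m\ge2$.

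The space $\mathrm{Res}_bT$ is a nonzero finite-dimensional module over the Cherednik algebra of this factor. By (C3), $m=e$ and $S_e$ acts trivially on each composition factor. It therefore acts trivially on $\mathrm{Res}_bT$, and by (C2) on $\widehat T_b$.

The completion map

$$
T\longrightarrow\bigoplus_{b'\in S_Nb}\widehat T_{b'}=\mathrm{Ind}_{W_b}^{S_N}\widehat T_b
$$

is $H_{1/e}$-linear and nonzero, so it is injective. If $V^\tau$ occurs in $T$, Frobenius reciprocity gives a nonzero $W_b$-map $V^\tau\to\widehat T_b$. Thus $V^\tau$ has a nonzero $S_e$-invariant vector, and $\tau_1\ge e$. ∎

**Lemma 5.** *For $M\in\mathcal O_c$ and $j\ge0$, the natural $A_N$-module structure on $\mathrm{Ext}^j_{\mathbb C[x]}(M,\mathbb C[x])$ extends to that of an object of $\mathcal O_{-c}$.*

*Proof.* First let $F\in\mathcal O_c$ be free over $\mathbb C[x]$, and put $F^\vee=\mathrm{Hom}_{\mathbb C[x]}(F,\mathbb C[x])$. After inverting all $x_i-x_j$, the operators

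$$
\nabla_i=y_i+c\sum_{j\ne i}\frac1{x_i-x_j}(1-s_{ij})
$$

form an equivariant flat connection on $F$. Substitute the dual connection for $\partial_i$ in (2.2), and replace $c$ by $-c$. This gives an action of $H_{-c}$ on the localization of $F^\vee$. Using $(s\varphi)(v)=s(\varphi(sv))$ for a transposition $s$, we find

$$
(y_i\varphi)(v)=\partial_i\big(\varphi(v)\big)-\varphi(y_iv)+c\sum_{j\ne i}\frac{(1-s_{ij})\big(\varphi(s_{ij}v)\big)}{x_i-x_j}. \tag{5.1}
$$

For $\varphi\in F^\vee$ and $v\in F$ the right side is a polynomial, so the action preserves $F^\vee$. The degrees of $F^\vee$ are bounded below and $y_i$ lowers them by one. Hence $F^\vee\in\mathcal O_{-c}$, and (5.1) shows that the construction is functorial in $F$.

Now take a projective resolution $F_\bullet\to M$ in $\mathcal O_c$. By (C1) it is a free resolution over $\mathbb C[x]$. The Ext modules are the cohomology of the complex $F_\bullet^\vee$, which lies in $\mathcal O_{-c}$. ∎

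## 6. Proof of Theorem 3

Take a finite projective resolution $F_\bullet\to M$ in $\mathcal O_{-1/e}$. The vector space dual of $F_j\otimes_{\mathbb C[x]}E$ is $F_j^\vee\otimes_{\mathbb C[x]}E^*$. Therefore

$$
\big(\mathrm{Tor}^{\mathbb C[x]}_j(M,E)^{S_N}\big)^*\cong H^j\big(F_\bullet^\vee\otimes_{\mathbb C[x]}E^*\big)^{S_N}. \tag{6.1}
$$

Replace $E^*$ by its resolution (4.1). The right side of (6.1) becomes the total cohomology of the finite double complex

$$
\big(F_m^\vee\otimes_{\mathbb C}U_a(E^*)\big)^{S_N},
$$

in which the displayed term has total degree $m-a$. Taking cohomology in the direction of $m$ first gives

$$
\Big(\mathrm{Ext}^m_{\mathbb C[x]}(M,\mathbb C[x])\otimes_{\mathbb C}U_a(E^*)\Big)^{S_N}. \tag{6.2}
$$

Let $m\ge1$. The Ext module is torsion, because it vanishes over the field of fractions. It lies in $\mathcal O_{1/e}$ by Lemma 5. By Lemma 4, all its types have $\tau_1\ge e$. By (4.2), all types of $U_a(E^*)$ have $\tau_1\le\mathrm{ht}(E)<e$.

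The two factors thus have no type in common. Since each $V^\tau$ is self-dual, (6.2) is zero for $m\ge1$.

The remaining terms have $m=0$ and total degree $-a\le0$. Hence (6.1) vanishes for $j>0$. ∎

## 7. Proof of Theorem 1

### A. Reduction to Schur coefficients

We use (2.4) with $e=p'$. Since $S_\lambda(a;q)$ is symmetric in $a$, the Weyl character formula evaluates the sum over $\sigma$ in (3.2). It equals $\epsilon(\sigma_\gamma)$ times the coefficient of $s_{\tau(\gamma)}$ in $s_\mu\tilde H_\lambda$, computed with characters of $GL(n)$.

Adding the same multiple of $(1^n)$ to $\mu$ and $\nu$ does not change $X_{\mu,\nu}$. So we may assume $\mu_n=0$. Then only terms with $\tau(\gamma)_n\ge0$ contribute.

We always have $\tau(\gamma)_n\le\nu_n$. Indeed, a nonzero $\gamma$ has a negative entry, and the entries of $\nu+\rho$ differ by less than $p'$. Thus $X_{\mu,\nu}=0$ if $\nu_n<0$, and we may assume that $\nu$ is a partition. Put $N=|\nu|$.

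For a partition $\tau$ with at most $n$ rows,

$$
(\tau+\rho,\tau+\rho)-(\rho,\rho)=2\,\mathrm{ct}(\tau)+(2n-1)|\tau|.
$$

Consequently $\mathrm{ct}(\tau(\gamma))-\mathrm{ct}(\nu)=p'\,d(\gamma)$, and

$$
X_{\mu,\nu}(\lambda;q)=\sum_{\gamma\in Q,\ \tau(\gamma)_n\ge0}\epsilon(\sigma_\gamma)\,q^{u(\mathrm{ct}(\tau(\gamma))-\mathrm{ct}(\nu))/p'}\,\big\langle s_\mu\tilde H_\lambda,\,s_{\tau(\gamma)}\big\rangle . \tag{7.1}
$$

### B. The module $E$

Define the finite $A_N$-module

$$
E=R_\lambda^{[u]}\circ V^\mu, \tag{7.2}
$$

on which the $x_i$ have degree $u$. By (G1), the graded multiplicity of $V^\tau$ in $E$ is $\langle s_\mu\tilde H_\lambda,s_\tau\rangle$.

Since $\mu\in P(p)$ and $\mu_n=0$, we have $\mu_1\le p-n$ and $\mu'_1\le n-1$. Lemmas 1–3 now give

$$
\mathrm{ht}(E)\le u\lambda_1+\mu_1+\mu'_1\le u\ell+p-1=p'-1. \tag{7.3}
$$

### C. The Euler characteristic

Multiply the gradings of all modules in $\mathcal O_{-1/p'}$ by $u$, so that the $x_i$ have degree $u$ there as well. Write $\dim_q$ for graded dimension and put

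$$
\chi(M)=\sum_j(-1)^j\dim_q\mathrm{Tor}^{\mathbb C[x]}_j(M,E)^{S_N}.
$$

This is additive on exact sequences. Standard modules are free over $\mathbb C[x]$, so

$$
\chi(\Delta(\tau))=q^{u\,\mathrm{ct}(\tau)/p'}\,\langle s_\mu\tilde H_\lambda,s_\tau\rangle . \tag{7.4}
$$

By (2.5), (7.1) and (7.4),

$$
X_{\mu,\nu}(\lambda;q)=q^{-u\,\mathrm{ct}(\nu)/p'}\chi(\mathsf L(\nu)).
$$

By (7.3), Theorem 3 applies with $e=p'$, and only $j=0$ contributes. Hence

$$
X_{\mu,\nu}(\lambda;q)=q^{-u\,\mathrm{ct}(\nu)/p'}\,\dim_q\Big(\mathsf L(\nu)\otimes_{\mathbb C[x]}\big(R_\lambda^{[u]}\circ V^\mu\big)\Big)^{S_N}. \tag{7.5}
$$

This proves that the coefficients are nonnegative.

If $\kappa\le\lambda$, then $\kappa_1\le\lambda_1$, so (7.5) also holds for $\kappa$. The surjection $R_\kappa\to R_\lambda$ of (G3) induces a degree-preserving surjection of the spaces in (7.5). This proves the second assertion. ∎

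## 8. The limit $L\to\infty$

For $a\in\mathbb Z^n$ let

$$
C_a(q)=\sum_{m\ge0}q^m\dim L(\ell\Lambda_i)_{\ell\Lambda_0+\bar a-m\delta}
$$

be the generating function of weight multiplicities, graded by depth below the highest weight vector. The Kac–Wakimoto formula [7] for the branching function reads

$$
b^{\,i}_{\mu,\nu}(q)=\sum_{\gamma\in Q}\sum_{\sigma\in S_n}\epsilon(\sigma)\,q^{-u\,d(\gamma)}\,C_{\sigma(\nu+\rho+p'\gamma)-\mu-\rho}(q). \tag{8.1}
$$

For $L\equiv i\pmod n$ and $|a|=\ell L$, the polynomial $q^{D_L}S_{(\ell^L)}(a;q^{-1})$ is the corresponding generating function for a Demazure submodule of $L(\ell\Lambda_i)$. These submodules increase with $L$ and exhaust $L(\ell\Lambda_i)$ [21]. For fixed $\bar a$ the polynomial is therefore bounded coefficientwise by $C_a(q)$, and it converges to $C_a(q)$.

It remains to exchange the limit with the sum over $\gamma$. No weight of an integrable highest weight module has larger norm than the highest weight. So $C_a(q)$ starts in degree at least $(\bar a,\bar a)/2\ell-O(1)$. The term $(\gamma,\sigma)$ of (8.1) then starts in degree at least

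$$
\Big(\frac{p'^2}{2\ell}-\frac{up'}2\Big)(\gamma,\gamma)-O(1+\|\gamma\|)=\frac{pp'}{2\ell}(\gamma,\gamma)-O(1+\|\gamma\|).
$$

The same bound holds at finite $L$, uniformly in $L$. Each power of $q$ thus receives contributions from a fixed finite set of $\gamma$, and (3.3) follows. ∎

## 9. Discussion

### 9.1 Several integer level factors

Let $\lambda^{1},\dots,\lambda^{t}$ be partitions whose largest parts have sum at most $\ell$. In (7.2), replace $R_\lambda$ by $R_{\lambda^1}\circ\dots\circ R_{\lambda^t}$. By Lemma 1 the bound (7.3) still holds. So (3.2) remains nonnegative when $\tilde H_\lambda$ is replaced by the product $\tilde H_{\lambda^1}\cdots\tilde H_{\lambda^t}$. These are the polynomials attached to cosets with $t$ integer level factors and one fractional level factor.

### 9.2 Other simple modules

Theorem 3 holds for every $M\in\mathcal O_{-1/p'}$, not only for $\mathsf L(\nu)$ with $\nu\in P(p')$. If $[M]=\sum_\tau m_\tau[\Delta(\tau)]$, the argument of sec. 7 shows that

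$$
\sum_\tau m_\tau\,q^{u\,\mathrm{ct}(\tau)/p'}\,\langle s_\mu\tilde H_\lambda,s_\tau\rangle
$$

has nonnegative coefficients whenever $u\lambda_1+\mu_1+\mu'_1<p'$.

### 9.3 What is not proved

Equation (7.5) shows that the polynomials count states, but it does not list the states. We have not obtained a local energy function on fused paths, nor a fermionic sum of the kind found in [5] for $n=2$, $\ell=1$. Theorem 2 also covers only the weights $\ell\Lambda_i$ of the integer level factor.

The second part of Theorem 1 constrains any explicit formula. With $\kappa=(1^{|\lambda|})$, it says that each fused polynomial is bounded coefficientwise by the unfused polynomial with the same $p'$ and $u$. Finding the subset of unfused paths that it counts would give a combinatorial form of (7.5).

## Appendix A. Proof of Lemma 3

Let $\lambda\vdash N$ and $m=\lambda_1+1$. We may assume $m\le N$, since otherwise there is nothing to prove. We must show that the Koszul homology of $R_\lambda$ has no anti-invariants under the group $S_m$ permuting $x_1,\dots,x_m$.

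**Reduction to $m$ variables.** The Koszul complex of $x_1,\dots,x_N$ is obtained from that of $x_1,\dots,x_m$ by taking successive cones of $S_m$-equivariant maps. It is therefore enough to show that the $S_m$-anti-invariant part of the smaller complex is exact.

By repeated use of (G2), the $A_m$-module $R_\lambda$ has a filtration with quotients $R_\kappa$, where $\kappa\vdash m$ and $\kappa_1\le\lambda_1<m$. It is enough to treat one such $R_\kappa$. Its partition $\kappa$ has $t\ge2$ rows.

**The invariant complex.** After a twist by the sign character, the Koszul complex of $R_\kappa$ becomes $R_\kappa\otimes\Lambda^\bullet(dx_1,\dots,dx_m)$. Its differential is exterior multiplication by $\omega_1$, where

$$
\omega_j=\sum_{i=1}^m x_i^{\,j}\,dx_i .
$$

We must show that the algebra $I$ of $S_m$-invariants in this complex is exact.

By Solomon's theorem [22], the invariant polynomial differential forms are generated by the symmetric polynomials and $\omega_0,\dots,\omega_{m-1}$. In $R_\kappa$ the symmetric polynomials of positive degree vanish. By (G2), so do the $\omega_j$ with $j\ge t$. Hence $I$ is a quotient of the exterior algebra on $\omega_0,\dots,\omega_{t-1}$.

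On the other hand, (G1) and Frobenius reciprocity give

$$
\dim I=\dim\big(\Lambda^\bullet\mathbb C^m\big)^{S_\kappa}=2^t .
$$

The last equality holds because each of the $t$ blocks of $S_\kappa$ contributes two invariants, namely $1$ and the sum of its $dx_i$. So $I$ is the full exterior algebra on $\omega_0,\dots,\omega_{t-1}$. Since $t\ge2$, the form $\omega_1$ is one of its free generators, and multiplication by it is exact. ∎
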